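\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\CC{\mathbb C}
\def\CP{\mathbb{CP}}
\def\p{\partial}
\def\ddb{i\partial\bar\partial}

\begin{document}

\title{On Weighted Solitons and\\ Hermitian, Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen, LeBrun and Weber that
$\CP_2\#2\overline{\CP}_2$ carries a conformally K\"ahler, Einstein
metric. The new ingredient is an explicit formula which produces this
metric from a solution of a real Monge--Amp\`ere equation of
K\"ahler--Ricci soliton type.
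\end{abstract}

\section{Introduction}

A Riemannian metric is called {\em Einstein} when its Ricci tensor is a
constant multiple of the metric. On a complex manifold $(M,J)$, it is
called {\em Hermitian} when $J$ acts isometrically on every tangent
space. This article gives a new proof of the main theorem of Chen,
LeBrun and Weber \cite{clw}:

\begin{main}\label{big}
Let $(M,J)$ be the blow-up of $\CP_2$ at two distinct points. Then $M$
carries an Einstein metric of positive Ricci curvature which is
conformal to a K\"ahler metric on $(M,J)$, and so is Hermitian with
respect to $J$.
\end{main}

Matsushima's obstruction \cite{mats} rules out a K\"ahler--Einstein
metric on this surface. As explained in \cite{clw}, Theorem \ref{big}
combines with the work of Page \cite{page}, Derdzi\'nski \cite{derd} and
Tian \cite{tian} to give a conformally K\"ahler, Einstein metric on every
compact complex surface with $c_1>0$.

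The proof in \cite{clw} constructs an extremal K\"ahler metric in a
special K\"ahler class. It needs a gluing theorem, an orbifold
compactness theorem, and an analysis of the possible bubbles. LeBrun's
second proof \cite{leb13} also rests on compactness and bubbling. One
can instead appeal to the general existence theory of extremal metrics
\cite{cls,cc,he}, at the price of checking a stability condition and
importing deep estimates for a fourth-order equation. Most recently, Li
and Sun \cite{lisun} have recovered the metric by gluing and a degree
argument for conical Einstein metrics.

None of these tools is used here. We solve only the second-order
equation of a toric {\em weighted soliton}, and then write down the
Einstein metric. The soliton equation is well understood, through the
work of Wang--Zhu \cite{wz}, Donaldson \cite{don}, Berman--Berndtsson
\cite{bb} and Han--Li \cite{hanli}. We nevertheless solve it from
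scratch, so that the proof quotes no existence theorem for canonical
metrics. A reader who grants that known result need only read
\S\S\ref{strategy}, \ref{weight}, \ref{killing} and \ref{proofA}.

The passage from the soliton to the Einstein metric, and the estimate
which makes it global, appear to be new. They do, however, have
antecedents. Local reductions of the Hermitian, Einstein condition to
one second-order equation go back to Przanowski and Baka \cite{pb}; see
Tod \cite[\S5]{tod} for a version of Toda type. LeBrun \cite{leb97}
showed that $\rho+2\ddb\log s$ is a K\"ahler form whenever $g$ is
K\"ahler, with Ricci form $\rho$ and scalar curvature $s>0$, and
$s^{-2}g$ is a compact Einstein $4$-manifold metric. Our construction
comes from taking this form as the unknown: it turns out to be the
K\"ahler form of a weighted soliton, but for another complex structure.
Finally, Nakamura \cite{nak}, and the authors cited there, relate the
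existence of weighted solitons to that of extremal-type metrics in the
anti-canonical class by comparing energy functionals. By contrast, our
transformation is pointwise, and it changes the K\"ahler class.

\section{Strategy}\label{strategy}

All pairs of distinct points in $\CP_2$ are projectively equivalent, so
$M$ is the toric surface whose anti-canonical polygon is
$$P=\{(\sigma,\tau)\in\RR^2~|~\sigma\geq-1,~|\tau|\leq1,~
|\sigma-\tau|\leq1\}.$$
\begin{center}
\begin{picture}(90,64)(0,0)
\put(0,0){\line(1,0){30}}
\put(30,0){\line(1,1){60}}
\put(30,60){\line(1,0){60}}
\put(0,30){\line(1,1){30}}
\put(0,0){\line(0,1){30}}
\put(30,30){\circle*{3}}
\put(35,30){$0$}
\end{picture}
\end{center}
On the dense orbit $(\CC^\times)^2\subset M$, write
$z_j=\exp(x_j/2+i\theta_j)$. The vector fields $\p_j=\p/\p x_j$ extend
smoothly to $M$. ``Invariant'' will always refer to the compact torus.
For an invariant function $f=f(x)$, with subscripts denoting
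derivatives and repeated indices summed,
$$\ddb f=f_{jk}\,dx_j\wedge d\theta_k,\qquad
i\p f\wedge\bar\p f=f_jf_k\,dx_j\wedge d\theta_k .$$

Set $\psi^0=\log\sum_{n\in P\cap\ZZ^2}e^{n\cdot x}$, so that
$\omega_0=\ddb\psi^0$ is the K\"ahler form induced by the anti-canonical
embedding. Call $\psi:\RR^2\to\RR$ {\em admissible} if $\psi-\psi^0$
extends smoothly to $M$ and $\omega=\ddb\psi$ extends to a K\"ahler form.
We use the following standard facts about such $\psi$; see
\cite{apo,don}, and \cite{schwarz} for the last part of (a).
\begin{itemize}
\item[(a)] The gradient $p=(\sigma,\tau)=\nabla\psi$ is a diffeomorphism
from $\RR^2$ to the interior of $P$, and extends to the moment map
$M\to P$. The smooth invariant functions on $M$ are exactly the smooth
functions of $p\in P$.
\item[(b)] The function $e^\psi\det(\psi_{jk})$ extends to a smooth
positive function on $M$.
\item[(c)] The function $\psi(x)-\max_{p\in P}p\cdot x$ is bounded. In
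particular, $e^{-\psi}$ decays exponentially.
\end{itemize}

A {\em weight} is a smooth positive function $\mu$ on $P$. A
{\em $\mu$-soliton} is an admissible solution of
\begin{equation}\label{ma}
\mu(\nabla\psi)\det(\psi_{jk})=e^{-\psi}.
\end{equation}
This equation says that $\nabla\psi$ carries $e^{-\psi}dx$ to $\mu\,dp$.
Since $\int\nabla\psi\,e^{-\psi}dx=0$, it can only be solved if $\mu$ is
{\em balanced}, meaning that $\int_Pp\,\mu\,dp=0$.

In \S\ref{weight} we choose explicit positive functions $s$, $q$ and
$\mu$ of $\sigma$, with $\mu$ balanced. In \S\ref{solitons} we show that
every balanced weight has a soliton. In \S\ref{killing} the maximum
principle shows that our soliton satisfies $\mu\psi_{11}<q$. In
\S\ref{proofA} we check that
$$\hat\omega=(q-\mu\psi_{11})\,\omega+\mu\,i\p\sigma\wedge\bar\p\sigma$$
is then the K\"ahler form of a metric $g$, for a complex structure
isomorphic to $J$, and that $s^{-2}g$ is Einstein.

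\section{The Weight Function}\label{weight}

For each $\lambda>0$, the formula
$$\sigma=\lambda\,(s^2-s^{-1})$$
defines an increasing diffeomorphism $(0,\infty)\to\RR$. Let
$s=s(\sigma)>0$ be its inverse, and set
\begin{equation}\label{defs}
q=s'=\frac1{\lambda(2s+s^{-2})},\qquad \mu=\frac{2q^3}{s^2},
\end{equation}
where a prime means $d/d\sigma$. Because $d^2\sigma/ds^2=2\sigma/s^2$,
we have
\begin{equation}\label{ode}
q'=-\sigma\mu .
\end{equation}

Regard $\mu(\sigma)$ as a weight on $P$. The slice of $P$ above
$\sigma\in[-1,2]$ has length $2-|\sigma|$ and midpoint $\tau=\sigma/2$.
Thus $\mu$ is balanced exactly when
$$B(\lambda)=\int_{-1}^2\sigma\mu(\sigma)\,(2-|\sigma|)\,d\sigma$$
vanishes. As $\lambda\to\infty$, we have $s\to1$ and
$\lambda^3\mu\to2/27$ uniformly on $[-1,2]$. Since
$\int_{-1}^2\sigma(2-|\sigma|)\,d\sigma=2/3$, it follows that
$B(\lambda)>0$ for large $\lambda$.

On the other hand, integration by parts, using (\ref{ode}) and $s(0)=1$,
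gives
$$B(\lambda)=q(-1)-s(-1)+2-s(2).$$
Now $1/q>\lambda(s^{-2}-s)=-\sigma/s$, so $q(-1)<s(-1)$. When
$\lambda=1/2$, the value $s=2$ corresponds to $\sigma=7/4$, so $s(2)>2$.
Hence $B(1/2)<0$, and the intermediate value theorem yields:

\begin{lem}\label{balanced}
For some $\lambda>0$, the weight $\mu$ defined by {\rm(\ref{defs})} is
balanced.
\end{lem}

\section{Weighted Solitons}\label{solitons}

Nothing in this section is claimed to be new. We deform the weight, as
in Donaldson's treatment \cite{don} of the Wang--Zhu theorem. Openness is
the usual Bochner argument, and the $C^0$ estimate is a variant of those
in \cite{wz,don,bb}. For Laplacian estimates with general weights,
compare \cite{hanli,jp}.

Besides linear elliptic theory and Morrey's inequality, we need two
standard estimates. Let $\omega=\omega_0+\ddb\varphi$ be a K\"ahler form
on $M$, with Ricci form $\rho$, and let $S=\tr_\omega\omega_0$.
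\begin{itemize}
\item The Chern--Lu inequality \cite{lu} says that
\begin{equation}\label{chernlu}
\tr_\omega\ddb\log S\geq S^{-1}\langle\rho,\omega_0\rangle_\omega-C_0S,
\end{equation}
where $C_0$ depends only on $\omega_0$.
\item The complex Evans--Krylov estimate \cite[Theorem 1.1]{yuwang},
applied in charts, says that bounds on $\|\varphi\|_{C^0}$,
$\tr_{\omega_0}\omega$ and $\|\log(\omega^2/\omega_0^2)\|_{C^1}$ imply a
bound on $\|\varphi\|_{C^{2,\alpha}}$, for some $\alpha\in(0,1)$.
\end{itemize}

By (a) and (b), $\psi^0$ is itself a soliton for some weight $\mu_0$,
which is therefore balanced. Given any balanced weight $\mu_1$, consider
the balanced weights $\mu_t=(1-t)\mu_0+t\mu_1$. Let
$\mathcal I\subset[0,1]$ be the set of $t$ for which a $\mu_t$-soliton
exists, so that $0\in\mathcal I$.

For a $\mu_t$-soliton $\psi$, let $(\psi^{jk})$ be the inverse of
$(\psi_{jk})$, and let $m_a$ and $m_{ab}$ be the $p$-derivatives of
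$m=\log\mu_t$, evaluated at $\nabla\psi$. On invariant functions, define
$$Lf=\psi^{jk}f_{jk}+m_af_a=e^\psi\,\p_j(e^{-\psi}\psi^{jk}f_k).$$
The two expressions agree by (\ref{ma}), because the cofactor matrix of
a Hessian is divergence-free. In terms of the metric of $\omega$, we have
$Lf=(2\mu_t)^{-1}\dv(\mu_t\grad f)$. Thus $L$ is elliptic on all of $M$,
and self-adjoint with respect to $\mu_t\,\omega^2$.

\begin{lem}\label{open}
The set $\mathcal I$ is open in $[0,1]$.
\end{lem}

\begin{proof}
The linearization of
$N_t(\psi)=\log[\mu_t(\nabla\psi)e^\psi\det(\psi_{jk})]$ at a soliton is
$L+1$. Differentiating (\ref{ma}) shows that its kernel contains
$\sigma$ and $\tau$. Conversely, let $f$ be invariant with $Lf=-f$, and
put $Y^j=\psi^{jk}f_k=\p f/\p p_j$. Applying $\p_k$ to
$\p_jY^j-\psi_jY^j=-f$, and using $\psi_{jk}Y^j=f_k$, we get
$$\p_j(e^{-\psi}\p_kY^j)=0.$$
By (a), the $Y^j$ and their $x$-derivatives are bounded. We may
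therefore multiply by $Y^k$ and integrate by parts, obtaining
$$\int_{\RR^2}(\p_kY^j)(\p_jY^k)\,e^{-\psi}dx=0.$$
The integrand is $|G^{1/2}AG^{1/2}|^2e^{-\psi}$, where $G=(\psi_{jk})$
and $A=(\p^2f/\p p_j\p p_k)$. So $f$ is affine in $p$, and, since
$(L+1)1\neq0$, the kernel is spanned by $\sigma$ and $\tau$.

It follows that $(f,v)\mapsto(L+1)f-v\cdot p$, where $v\in\RR^2$, is
surjective as a map $C^{2,\alpha}\times\RR^2\to C^{0,\alpha}$ of spaces
of invariant functions on $M$. Extend the weights smoothly to a
neighborhood of $P$. For $t'\in[0,1]$ near $t$, the implicit function
theorem now gives $\tilde\psi$ and $v$ with
$N_{t'}(\tilde\psi)=v\cdot\nabla\tilde\psi$, and $\tilde\psi$ is
admissible by elliptic regularity. It is a soliton for the weight
$e^{-v\cdot p}\mu_{t'}$, which must therefore be balanced. As $\mu_{t'}$
is balanced too,
$$\int_P(v\cdot p)(1-e^{-v\cdot p})\,\mu_{t'}\,dp=0.$$
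The integrand is positive wherever $v\cdot p\neq0$. Hence $v=0$, and
$t'\in\mathcal I$.
\end{proof}

\begin{lem}\label{closed}
The set $\mathcal I$ is closed.
\end{lem}

\begin{proof}
Let $\psi$ be a $\mu_t$-soliton. Translations in $x$ preserve both
admissibility and (\ref{ma}), so we may assume that $\psi$ has its
minimum at $0$. We will bound $\varphi=\psi-\psi^0$ in every $C^k(M)$,
and $\omega$ from below. All constants are independent of $t$.

Consider the Legendre transform
$u(p)=\sup_x\,[p\cdot x-\psi(x)+\psi(0)]$. It is convex and non-negative,
with $u(0)=0$, $u(\nabla\psi)\leq x\cdot\nabla\psi$ and
$\nabla u(\nabla\psi)=x$. Therefore
$$\int_Pu\,\mu_t\,dp\leq\int_{\RR^2}(x\cdot\nabla\psi)\,e^{-\psi}dx
=2\int_{\RR^2}e^{-\psi}dx=2\int_P\mu_t\,dp\leq C.$$
A convex function is at most its average over a disk centered at the
given point, so $u\leq C$ on a fixed disk $|p|\leq\delta$. Together with
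$\nabla\psi\in P$, this gives
$$\delta|x|-C\leq\psi(x)-\psi(0)\leq C|x|.$$
Since $\int e^{-\psi}dx=\int_P\mu_t\,dp$ lies between fixed positive
constants, it follows that $|\psi(0)|\leq C$. Consequently,
$$\int_P|\nabla u|^3\mu_t\,dp=\int_{\RR^2}|x|^3e^{-\psi}dx\leq C,$$
and Morrey's inequality gives $0\leq u\leq C$ throughout $P$. Inverting
the Legendre transform, we find that
$|\psi(x)-\max_Pp\cdot x|\leq C$. Hence $|\varphi|\leq C$, and so
\begin{equation}\label{ratio}
\frac{\omega^2}{\omega_0^2}
=e^{-\varphi}\,\frac{\mu_0(\nabla\psi^0)}{\mu_t(\nabla\psi)}
\end{equation}
lies between fixed positive constants. In particular,
$S=\psi^{jk}\psi^0_{jk}\geq1/C$.

By (\ref{ma}), the Ricci form $\rho=\ddb[\psi+m(\nabla\psi)]$ has
components $\psi_{jk}+m_a\psi_{ajk}+m_{ab}\psi_{aj}\psi_{bk}$.
Contracting with $\psi^{ji}\psi^{kl}\psi^0_{il}$ gives
$$\langle\rho,\omega_0\rangle_\omega+m_a\p_aS
=S+m_a\psi^{jk}\psi^0_{ajk}+m_{ab}\psi^0_{ab}\geq-CS,$$
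because the $\psi^0_{ab}$ are fixed smooth functions on $M$, and the
$\psi^0_{ajk}$ are the components of the fixed smooth forms
$\ddb\psi^0_a$. Thus (\ref{chernlu}) yields $L\log S\geq-C_1S$. Moreover,
$-L\varphi=S-2-m_a\varphi_a\geq S-C$, since $\nabla\psi$ and
$\nabla\psi^0$ both lie in $P$. Hence
$$L\big(\log S-(C_1+1)\varphi\big)\geq S-C$$
on the dense orbit, and so on $M$. At a maximum point of the function in
parentheses, $S\leq C$. As $\varphi$ is bounded, $S$ is therefore
bounded everywhere. With (\ref{ratio}), this gives
$C^{-1}\omega_0\leq\omega\leq C\omega_0$.

Now $\varphi$ has bounded Laplacian, and so is bounded in $C^1(M)$. The
same is true of $p=\nabla\psi$, because
$dp_j=-\omega(\p/\p\theta_j,\cdot)$. Thus the logarithm of (\ref{ratio})
is bounded in $C^1$, and the Evans--Krylov estimate bounds $\varphi$ in
$C^{2,\alpha}$. The right side of (\ref{ratio}) involves only one
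derivative of $\varphi$, so Schauder estimates bound all higher
derivatives. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

Thus $\mathcal I=[0,1]$, and we have proved:

\begin{prop}\label{exist}
Every balanced weight $\mu$ admits a $\mu$-soliton.
\end{prop}

\section{The Length of the Killing Field}\label{killing}

From now on, fix $\lambda$ as in Lemma \ref{balanced}, and let $\psi$ be
a soliton for the weight $\mu(\sigma)$, as provided by Proposition
\ref{exist}. Through $\sigma=\psi_1$, we regard $s$, $q$ and $\mu$ as
smooth positive functions on $M$. Put
$$D=\det(\psi_{jk}),\qquad T=\psi_{11},\qquad \Phi=\mu T-q.$$
Here $T=\frac12|\p/\p\theta_1|^2$, so $T$ and $\Phi$ are smooth on $M$,
and $T$ vanishes at the fixed points of the torus.

By (\ref{ode}), we have $\Phi_k=(\mu'T+\sigma\mu)\psi_{1k}+\mu\psi_{11k}$.
Applying $\p_1$ to the equation $\mu D=e^{-\psi}$ gives
$$(\mu'T+\sigma\mu)D
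=-\mu\,(\psi_{22}\psi_{111}-2\psi_{12}\psi_{112}+\psi_{11}\psi_{122}).$$
Combining these two formulas, we obtain
\begin{align*}
D\psi^{1k}\Phi_k=\psi_{22}\Phi_1-\psi_{12}\Phi_2
&=\mu(\psi_{12}\psi_{112}-\psi_{11}\psi_{122})
=-\mu T^2\,\p_2(\psi_{12}/T),\\
D\psi^{2k}\Phi_k=\psi_{11}\Phi_2-\psi_{12}\Phi_1
&=\mu(\psi_{11}\psi_{112}-\psi_{12}\psi_{111})
=\mu T^2\,\p_1(\psi_{12}/T).
\end{align*}
Hence $\p_j(\mu^{-1}T^{-2}D\psi^{jk}\Phi_k)=0$. In terms of the metric
of $\omega$, this says that
\begin{equation}\label{div}
\dv\left(\frac{\grad\Phi}{\mu T^2}\right)=0.
\end{equation}
By continuity, (\ref{div}) holds at every point of $M$ where $T\neq0$.

\begin{lem}\label{positive}
The function $\Lambda=1-\mu T/q$ is positive everywhere on $M$.
\end{lem}

\begin{proof}
Otherwise $\max\Phi\geq0$. Where $T=0$ we have $\Phi=-q<0$, so the
closed set on which $\Phi$ attains its maximum lies in $\{T\neq0\}$. By
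(\ref{div}) and the strong maximum principle, this set is also open. It
is thus all of $M$, which is impossible because $T$ has zeros.
\end{proof}

\section{The Proof of Theorem \ref{big}}\label{proofA}

We first change the complex structure. Choose $R(\sigma)$ with
$R'=\mu/q$, let $\gamma_t$ be the flow of $\p_1$ on $M$, and define a
smooth torus-equivariant map $F:M\to M$ by
$$F(z)=\gamma_{-R(\sigma(z))}(z).$$
Its differential is $I-R'\,d\sigma\otimes\p_1$ followed by the
differential of some $\gamma_t$. The first of these maps has determinant
$1-R'T=\Lambda$, which is positive by Lemma \ref{positive}. So $F$ is a
local diffeomorphism. Since $M$ is compact and simply connected, $F$ is
a diffeomorphism. Let $\hat J=F^*J$. On the dense orbit, the functions
$X_j/2+i\theta_j$ are local $\hat J$-holomorphic coordinates, where
$$X_1=x_1-R(\sigma),\qquad X_2=x_2,\qquad
dX_1\wedge dX_2=\Lambda\,dx_1\wedge dx_2 .$$

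We will twice use the fact that any symmetric $2\times2$ matrix $H$
satisfies
\begin{equation}\label{matrix}
\big(H_{11}H_{jk}-H_{1j}H_{1k}\big)=
\begin{pmatrix}0&0\\0&\det H\end{pmatrix}.
\end{equation}

\begin{lem}\label{kahler}
With $\p$ and $\bar\p$ defined by $J$, the $2$-form
$$\hat\omega=q\Lambda\,\omega+\mu\,i\p\sigma\wedge\bar\p\sigma$$
is a K\"ahler form on $(M,\hat J)$.
\end{lem}

\begin{proof}
This form is smooth on $M$. It is $J$-positive by Lemma \ref{positive},
and hence non-degenerate. It therefore suffices to check on the dense
orbit that it is closed, and is a positive $(1,1)$-form for $\hat J$.
There $\omega=d\sigma\wedge d\theta_1+d\tau\wedge d\theta_2$, and
(\ref{matrix}) gives
$T\omega-i\p\sigma\wedge\bar\p\sigma=D\,dx_2\wedge d\theta_2$. Using
$\mu D=e^{-\psi}$, we find that
\begin{equation}\label{hat}
\hat\omega=q\,\omega-e^{-\psi}dx_2\wedge d\theta_2
=ds\wedge d\theta_1+\beta\wedge d\theta_2,
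\end{equation}
where $\beta=q\,d\tau-e^{-\psi}dx_2$. This is closed, because
(\ref{ode}) gives
$$d\beta=(q'D+\sigma e^{-\psi})\,dx_1\wedge dx_2=0.$$

Write $\hat\omega=H_{jk}\,dX_j\wedge d\theta_k$, so that
$ds=H_{j1}dX_j$ and $\beta=H_{j2}dX_j$. We have
\begin{align*}
ds\wedge dX_1+\beta\wedge dX_2
 &=q\,(d\sigma\wedge dx_1+d\tau\wedge dx_2)=0,\\
ds\wedge dX_2&=qT\,dx_1\wedge dx_2,\\
ds\wedge\beta&=(q^2D-qTe^{-\psi})\,dx_1\wedge dx_2
 =q^2D\,dX_1\wedge dX_2 .
\end{align*}
These say, respectively, that $H$ is symmetric, that
$H_{11}=qT/\Lambda>0$, and that
\begin{equation}\label{det}
\det H=q^2D>0 .
\end{equation}
Thus $\hat\omega$ is a positive $(1,1)$-form for $\hat J$.
\end{proof}

Let $g$ be the K\"ahler metric of $(\hat\omega,\hat J)$, and let
$\hat\rho$ be its Ricci form.

\begin{prop}\label{einstein}
The metric $h=s^{-2}g$ is Einstein, with positive Ricci curvature.
\end{prop}

\begin{proof}
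In this proof, $\p$ and $\bar\p$ are defined by $\hat J$. On the dense
orbit, set $\Psi=\psi+\log q$. By (\ref{ode}),
$$d\Psi=\sigma\,dx_1+\tau\,dx_2-\sigma R'\,d\sigma
=\sigma\,dX_1+\tau\,dX_2,$$
and therefore
$\ddb\Psi=d\sigma\wedge d\theta_1+d\tau\wedge d\theta_2=\omega$. By
(\ref{det}), (\ref{ma}) and (\ref{defs}),
$$\det H=\frac{q^3}{\mu}\,e^{-\Psi}=\frac{s^2}2\,e^{-\Psi}.$$
Hence $\hat\rho=-\ddb\log\det H=\omega-2\ddb\log s$. Equivalently,
$$\hat\rho+\frac2s\,\ddb s=\omega+\frac2{s^2}\,i\p s\wedge\bar\p s .$$
On the other hand, (\ref{matrix}) and (\ref{hat}) give
$$H_{11}\,\hat\omega-i\p s\wedge\bar\p s
=\frac{s^2}2\,e^{-\Psi}dx_2\wedge d\theta_2
=\frac{s^2}2\left(\omega-\frac{\hat\omega}q\right).$$
Eliminating $\omega$ between the last two equations, we arrive at
\begin{equation}\label{final}
\hat\rho+\frac2s\,\ddb s
=\left(\frac1q+\frac{2H_{11}}{s^2}\right)\hat\omega .
\end{equation}

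By (\ref{hat}), $s$ is a Hamiltonian for the holomorphic Killing field
$\p/\p\theta_1$ of $g$. Its Hessian is therefore $\hat J$-invariant, with
$(\Hess s)(\hat J\cdot,\cdot)=\ddb s$. So (\ref{final}) says that
$r_g+2s^{-1}\Hess s$ is pure trace, where $r_g$ is the Ricci tensor of
$g$. In dimension four, the trace-free part of this tensor is exactly
the trace-free Ricci tensor of $s^{-2}g$ \cite[Theorem 1.159]{besse}. The
latter thus vanishes on the dense orbit, and so on $M$. By the
contracted Bianchi identity, $h$ is Einstein.

Finally, $\p/\p\theta_1$ is a non-trivial Killing field of $h$ which has
a zero, and so is not parallel. By Bochner's theorem
\cite[Theorem 1.84]{besse}, this cannot happen on a compact manifold of
non-positive Ricci curvature. The Einstein constant is therefore
positive.
\end{proof}

Since $F:(M,\hat J)\to(M,J)$ is a biholomorphism, $F_*g$ is a K\"ahler
metric on $(M,J)$, and the conformally related metric $F_*h$ is Einstein
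with positive Ricci curvature. This proves Theorem \ref{big}.

\section{Concluding Remarks}

Extremal metrics played no part in the proof, but $g$ is one. Indeed,
with respect to $\hat J$ we have
$\tr_{\hat\omega}\ddb s=\p(\log\det H)/\p X_1=2H_{11}/s-\sigma$. The trace
of (\ref{final}) then shows that $g$ has scalar curvature
$4/q+4\sigma/s=12\lambda s$.

By LeBrun's uniqueness theorem \cite{leb12}, $h$ is the metric of
\cite{clw}, up to scale and isometry. This offers an independent check on
our formulas. The three $(-1)$-curves of $M$ form a chain. The middle one
has $\hat\omega$-area $2\pi q(-1)$, and the other two have area
$2\pi(1-s(-1))$. Solving $B(\lambda)=0$ numerically gives
$\lambda\approx1.515$ and $s(-1)\approx0.7842$. The ratio of the areas is
then approximately $0.958$, which is the value found in \cite{leb97,clw}
by minimizing the Calabi energy.

Finally, the shape of $P$ mattered only in Lemma \ref{balanced}. For the
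one-point blow-up of $\CP_2$, the polygon is
$\{|\sigma|\leq1,\ -1\leq\tau\leq\sigma+1\}$, and
$B(\lambda)=q(-1)-s(-1)+s(1)-3q(1)$. This is again positive for large
$\lambda$, and it is negative for small $\lambda$ because
$q(1)/s(1)\to1/2$ as $\lambda\to0$. The same argument therefore also
produces the Page metric.

\end{document}
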